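\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{res}[theo]{Result}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theo]
\renewcommand{\theclaim}{\arabic{claim}}
\newenvironment{claimproof}
 {\begin{proof}[Proof of Claim \theclaim]\renewcommand{\qedsymbol}{$\lrcorner$}}
 {\end{proof}}
\newcommand{\icase}[1]{\par\medskip\noindent\textit{Case #1: }}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Had}{Had}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CP}{\mathcal P}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
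\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Ree}{{}^2F_4}

\title{Sharp Bounds for Automorphism Groups of\\ Graphs of Bounded Hadwiger Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grohe, Schweitzer and Wiebking showed that the automorphism group of a $K_{h+1}$-minor-free graph is assembled from abelian groups, symmetric groups and subgroups of $S_{f(h)}$, for an unspecified function $f$. We prove that the optimal function has order $h^{5/3}$. For large $h$ we express it exactly through the Hadwiger numbers of the split Cayley hexagons and the Ree--Tits octagons.

We also obtain sharp forms of two conjectures of Babai. The largest order of a composition factor that is neither cyclic nor alternating is $h^{(1+o(1))\log_2h}$, and for large $h$ the largest non-abelian simple automorphism group is $A_h$.
\end{abstract}

\section{Introduction}

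Every finite group is the automorphism group of some finite graph~\cite{Frucht}, but this freedom is lost once a minor is forbidden. Babai proved that no proper minor-closed class represents all finite groups~\cite{Babai74}. In 1981 he conjectured that, apart from cyclic and alternating groups, only finitely many composition factors can appear in such a class~\cite{Babai81}. The natural parameter here is the \emph{Hadwiger number} $\Had(G)$, the largest $h$ for which $K_h$ is a minor of $G$.

Grohe, Schweitzer and Wiebking~\cite{GSW} confirmed the conjecture by means of a structure theorem. Let $\Gamma_d$ be the class of finite groups whose non-abelian composition factors embed into $S_d$. Let $\Theta_d$ be the class built from these groups by extensions, direct products and wreath products with symmetric top groups (see Section~\ref{sec:prelims}). Their main theorem says that for every $h$ there is a $d$ such that $\Aut(G)\in\Theta_d$ whenever $\Had(G)\le h$. Its core is the statement that $\Aut(G)\in\Gamma_d$ if $G$ is moreover connected, edge-transitive and twin-free. We write $f(h)$ and $f_e(h)$ for the least $d$ that works in the first and in the second statement. The proof in~\cite{GSW} passes to infinite limit graphs and gives no bound on these functions, and the authors ask for one.

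The closest quantitative results concern vertex stabilizers. Grohe, Neuen and Wiebking~\cite{GNW} find an invariant set of vertices on which the stabilizer of a vertex induces a $\Gamma_d$-group with $d=O(h^3\log h)$. Neuen~\cite{Neuen} proves a similar statement with $d=O(h^5)$ for excluded topological minors. These results do not restrict the transitive action itself, and we are not aware of any earlier explicit bound on $f$ or $f_e$.

In this paper, we determine the growth of both functions.

\begin{res}\label{res:order}
We have $(2^{-5/6}-o(1))\,h^{5/3}\le f(h)\le(1+o(1))\,h^{5/3}$, and the same bounds hold for $f_e(h)$ (see Theorem~\ref{thm:main}).
\end{res}

In particular, complete graphs are far from extremal. The extremal graphs come from generalized polygons. Let $\CP$ consist of the simple groups $G_2(q)$ with $q\ge5$ and $\Ree(q)$ with $q\ge8$. For $T\in\CP$ let $X_T$ be the incidence graph of the associated generalized hexagon or octagon. We write $\mu(T)$ for the least $d$ such that $T$ embeds into $S_d$.

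\begin{res}\label{res:exact}
For all sufficiently large $h$, both $f(h)$ and $f_e(h)$ are equal to
\[
F(h)\coloneqq\max\{\mu(T)\mid T\in\CP,\ \Had(X_T)\le h\}
\]
(see Theorem~\ref{thm:main}).
\end{res}

Babai's conjecture is phrased in terms of the order of the composition factors. For this measure the extremal examples are projective spaces over $\mathbb F_2$.

\begin{res}
Among the composition factors of automorphism groups of graphs with Hadwiger number at most $h$, the largest one that is neither cyclic nor alternating has order $h^{(1+o(1))\log_2h}$ (see Theorem~\ref{thm:factors}).
\end{res}

Babai's subcontraction conjecture, also proved in~\cite{GSW}, asserts that only finitely many non-abelian simple groups are automorphism groups of such graphs. We identify the largest of them.

\begin{res}
For all sufficiently large $h$, the largest non-abelian simple group that is the automorphism group of a graph with Hadwiger number at most $h$ is $A_h$ (see Theorem~\ref{thm:alternating}).
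\end{res}

Our proof uses no limit graphs. We keep two ingredients of the earlier work, namely Babai's contraction of edge orbits~\cite{Babai74} and the reduction to a smallest vertex orbit from~\cite{GSW}. They lead to an edge-transitive action of a Frattini cover of a simple group $T$. By a theorem of Breuillard and Tointon~\cite{BT}, the graph then has small diameter, and random paths produce a minor whose order is roughly the square root of the number of edges of an auxiliary graph. (Related uses of random paths appear in~\cite{BLR,KN}.) The auxiliary graph has more than $\mu(T)^{1.21}$ edges unless it lies above one of the graphs $X_T$, which have about $\mu(T)^{6/5}$ edges. This is the source of the exponent $5/3$. General results on expanders~\cite{KN} lose a logarithmic factor in the Hadwiger number, so for $X_T$ we build a complete minor from root groups. That construction is related to the complete partitions of polarity graphs due to Taranchuk and Timmons~\cite{TT}.

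Unlike~\cite{GSW}, we rely on the classification of finite simple groups. Moreover, the threshold for $h$ is not effective, because~\cite{BT} rests on the structure theorem for approximate groups~\cite{BGT}.

\textbf{Structure of the paper.} After fixing notation (Section~\ref{sec:prelims}), we estimate the Hadwiger numbers of the graphs $X_T$ and of their small covers (Section~\ref{sec:polygons}). We next treat edge-transitive actions (Section~\ref{sec:edge}) and reduce the general case to them (Section~\ref{sec:multiple}). The applications to Babai's conjectures (Section~\ref{sec:babai}) and some open questions (Section~\ref{sec:conclusion}) come last.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graphs and Minors}
All graphs are finite and simple, and logarithms have base $2$. We write $[n]=\{1,\dots,n\}$ and denote the neighborhood of a vertex $v$ by $N(v)$. A graph is \emph{twin-free} if distinct vertices have distinct neighborhoods. Two sets of vertices are \emph{adjacent} if an edge joins them.

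\begin{theo}[Kostochka~\cite{Kostochka}, Thomason~\cite{Thomason}]\label{thm:KT}
Every graph of Hadwiger number at most $h$ has average degree at most $\alpha_h$, where $\alpha_h=O(h\sqrt{\log(h+1)})$.
\end{theo}

We also need a version of Hall's theorem for hypergraphs.

\begin{theo}[Haxell~\cite{Haxell}]\label{thm:haxell}
Let $\mathcal F_1,\dots,\mathcal F_k$ be families of sets of size at most $\ell$. Suppose that for every non-empty $I\subseteq[k]$ and every set $Z$ with $|Z|\le2\ell|I|$, some member of $\bigcup_{i\in I}\mathcal F_i$ is disjoint from $Z$. Then one can choose pairwise disjoint sets, one from each $\mathcal F_i$.
\end{theo}

\paragraph{Groups}
All groups are finite, and from now on \emph{simple} means non-abelian simple. Actions on graphs are by automorphisms and need not be faithful. The group induced by $\Psi$ on an invariant set $O$ is denoted by $\Psi[O]$. A \emph{section} is a quotient of a subgroup. A simple section of a group is a section of any given normal subgroup or of the corresponding quotient. For simple $T$, the number $\mu(T)$ is the least index of a proper subgroup.

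A \emph{Frattini cover} of a simple group $T$ is a group $\Delta$ with an epimorphism $\pi\colon\Delta\to T$ that maps no proper subgroup onto $T$. We denote its kernel by $\Phi$. Suppose $T$ is a section of a homomorphic image of $\Psi$. By taking a minimal suitable subgroup, we find a Frattini cover $\Delta\le\Psi$ of $T$ whose image under that homomorphism is non-trivial. Part~\ref{fr:degree} of the next lemma is a variant of an observation of Luks~\cite{Luks}.

\begin{lem}\label{lem:frattini}
Let $\Delta$ be a Frattini cover of $T$.
\begin{enumerate}
\item\label{fr:normal} The group $\Delta$ is perfect, every proper normal subgroup lies in $\Phi$, and every maximal subgroup contains $\Phi$.
\item\label{fr:orbit} In every action of $\Delta$, each orbit has size $1$ or at least $\mu(T)$.
\item\label{fr:degree} If $\Delta$ acts on a connected graph of maximum degree less than $\mu(T)$ and fixes a vertex, then it acts trivially.
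\end{enumerate}
\end{lem}

\begin{proof}
Parts~\ref{fr:normal} and~\ref{fr:orbit} hold because $\pi$ maps proper subgroups to proper subgroups. In Part~\ref{fr:degree}, all neighbors of a fixed vertex are fixed by Part~\ref{fr:orbit}.
\end{proof}

In particular, every simple section $T$ of $S_d$ satisfies $\mu(T)\le d$.

\paragraph{Restricted Group Classes}
A group lies in $\Gamma_d$ if $\mu(T)\le d$ for all of its non-abelian composition factors $T$. Following~\cite{GSW}, $\Theta_d$ is the smallest class that contains the trivial group, is closed under direct products and under $\Delta\mapsto\Delta\wr S_t$ for all $t$, and contains $\Delta$ whenever some $\Psi\trianglelefteq\Delta$ satisfies $\Psi\in\Theta_d$ and $\Delta/\Psi\in\Gamma_d$. A non-abelian composition factor of a group in $\Theta_d$ is therefore alternating or embeds into $S_d$.

\paragraph{Generalized Polygons}
Let $T\in\CP$. The vertices of $X_T$ are the maximal parabolic subgroups of $T$, and two of them are adjacent if they intersect in a Borel subgroup. Put $(n,s,t)=(6,q,q)$ for $G_2(q)$ and $(n,s,t)=(8,q,q^2)$ for $\Ree(q)$. For a group $U$ we write $U^*=U\setminus\{1\}$. We use the following standard facts; see~\cite{Carter,GLS,TW}, as well as~\cite[Table~4]{GMPS} for $\mu(T)$ and~\cite[Section~6.5]{BCN} for the spectrum.

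\begin{enumerate}
\item[(P1)] The graph $X_T$ is bipartite with diameter $n$, girth $2n$ and degrees $s+1$ and $t+1$. It has $(1+o(1))(st)^{n/2}$ edges. We have $\mu(T)=(1+o(1))q^5$ for $n=6$ and $\mu(T)=(1+o(1))q^{10}$ for $n=8$. In both cases $|E(X_T)|=(1+o(1))\mu(T)^{6/5}$.
\item[(P2)] The group $T$ is normal in $\Aut(X_T)$ and has trivial Schur multiplier. It preserves the two sides and is transitive on the ordered pairs of vertices with prescribed sides and distance.
\item[(P3)] All singular values of the biadjacency matrix except the largest are at most $\sqrt{2(s+t)}$. By the expander mixing lemma, sets of relative sizes $\rho_1,\rho_2$ in opposite sides are adjacent if $\rho_1\rho_2>4/q$.
\item[(P4)] The stabilizer of an edge $xy$ is $U\rtimes H$, where $U$ is a Sylow subgroup for the defining characteristic and $H$ is abelian of order $(q-1)^2$. There is an $H$-invariant subnormal series of $U$ such that every factor $V$ has order $q$ and $H$ induces a regular group on $V^*$.
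\item[(P5)] The group $U$ is transitive on $N(x)\setminus\{y\}$. The group $U^{(x)}$ generated by the $T_x$-conjugates of $U$ induces $\PSL_2(q)$ or $\Sz(q)$ on $N(x)$. The same holds with $x$ and $y$ exchanged, and $H$ is generated by $H\cap U^{(x)}$ and $H\cap U^{(y)}$.
\item[(P6)] We have $U=U_1\cdots U_n$ with unique factorization, where the root group $U_i$ has order $s$ for odd $i$ and $t$ for even $i$, and $[U_i,U_j]\le U_{i+1}\cdots U_{j-1}$ for $i<j$. The graph $X_T$ has a subgraph whose vertices are the cosets $uU_1$ and $uU_n$ and whose edges are the pairs $\{uU_1,uU_n\}$ with $u\in U$. In $X_T$ these vertices have degree $s+1$ and $t+1$, respectively.
\end{enumerate}

\section{Generalized hexagons and octagons}\label{sec:polygons}

Throughout this section $T\in\CP$ and $q$ is large. Let $W=U_2\cdots U_{n-1}$. This is a normal subgroup of $U$, and it contains $c(a,b)\coloneqq aba^{-1}b^{-1}$ for all $a\in U_1$ and $b\in U_n$.

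\begin{lem}\label{lem:commutators}
There is a normal subgroup $K$ of $W$ with $W/K=Q_1\times Q_2$ and $\{|Q_1|,|Q_2|\}=\{s,t\}$ such that $(a,b)\mapsto c(a,b)K$ is a bijection from $U_1^*\times U_n^*$ to $Q_1^*\times Q_2^*$.
\end{lem}

\begin{proof}
\icase{1. $T=G_2(q)$}
Let $U_1$ and $U_6$ belong to the short simple root $\alpha$ and the long simple root $\beta$. Let $K$ be the product of the root groups of $3\alpha+\beta$ and $3\alpha+2\beta$. Chevalley's commutator formula gives
\[
c(x_\alpha(\lambda),x_\beta(\nu))\equiv x_{\alpha+\beta}(\pm\lambda\nu)\,x_{2\alpha+\beta}(\pm\lambda^2\nu)\pmod K,
\]
and $(\lambda,\nu)\mapsto(\pm\lambda\nu,\pm\lambda^2\nu)$ permutes $(\mathbb F_q\setminus\{0\})^2$.

\icase{2. $T=\Ree(q)$}
Let $K=U_3U_4U_5U_6$, so that $W/K=U_2\times U_7$, and write $c(a,b)K=(c_2(a,b),c_7(a,b))$. For $u\in U_i^*$ let $\rho(u)$ be the element canonically associated with $u$ that induces the corresponding reflection of the apartment~\cite[(6.1)]{TW}. By~\cite[(6.4)]{TW}, for $a,b\ne1$ the element $c_2(a,b)$ is a conjugate of $b^{\pm1}$ by an element depending only on $a$, and symmetrically for $c_7(a,b)$. So both components are non-trivial, and $c_2(a,b)$ determines $b$ when $a$ is known. It remains to prove injectivity.

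The Levi subgroups of $T$ have derived groups $\mathrm{SL}_2(q)$ and $\Sz(q)$. Hence $H$ induces on each $U_i^*$ a semi-regular group of order $q-1$, and the centralizer $C_H(U_i)$ has order $q-1$.

We observe that $C_H(U_i)\cap C_H(U_j)=1$ if $j-i$ is odd. Indeed, an element $g$ of the intersection commutes with $\rho(u)$ and $\rho(u')$ for $u\in U_i^*$ and $u'\in U_j^*$. The two reflections generate the whole Weyl group, which is dihedral of order $16$. So $g$ centralizes all root groups of the apartment. These generate $T$, and thus $g=1$.

It follows that $C_H(U_2)$ is regular on $U_1^*$. Suppose $c(a,b)K=c(a',b')K$, and choose $g\in C_H(U_2)$ with $a^g=a'$. Then $c_2(a',b^g)=c_2(a,b)^g=c_2(a',b')$, so $b^g=b'$. Hence $g$ fixes the non-trivial element $c_7(a,b)$ and therefore centralizes $U_7$. We conclude that $g=1$ and $(a,b)=(a',b')$.
\end{proof}

\begin{theo}\label{thm:polygon}
For $T\in\CP$ we have $(1-o(1))\,\mu(T)^{3/5}\le\Had(X_T)\le(\sqrt2+o(1))\,\mu(T)^{3/5}$.
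\end{theo}

\begin{proof}
By (P1) we may replace $\mu(T)^{3/5}$ by $(st)^{n/4}$. The upper bound holds since a graph with a $K_h$-minor has at least $\binom h2$ edges. For the lower bound fix $\delta\in(0,1/2)$ and let $q$ be large in terms of $\delta$. We group disjoint stars into parts that are almost all pairwise adjacent, and then use a small reserve of vertices to supply the missing connections.

\medskip\noindent\emph{(Stars)}
For $w\in W$, the \emph{left star} $L_w$ has center $wU_1$ and leaves $waU_n$ with $a\in U_1^*$. The \emph{right star} $R_w$ has center $wU_n$ and leaves $wbU_1$ with $b\in U_n^*$. These stars are pairwise disjoint. Since $wabU_1=w\,c(a,b)\,bU_1$, the leaf $waU_n$ of $L_w$ is adjacent to the leaf $w\,c(a,b)\,bU_1$ of $R_{wc(a,b)}$.

Let $Q=W/K=Q_1\times Q_2$, and call $wK$ the \emph{class} of $L_w$ and of $R_w$. Lemma~\ref{lem:commutators} has two consequences.
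\begin{enumerate}
\item[(S1)] If $x,y\in Q$ differ in both coordinates, then there is $c\in W$ with $xc=y$ such that $L_w$ is adjacent to $R_{wc}$ for all $w\in x$.
\item[(S2)] Every leaf $v$ has $\deg(v)-2$ neighbors that are leaves of stars of the other kind, and these stars have distinct classes.
\end{enumerate}

\noindent\emph{(Parts)}
The $p$-group $K$ has order $k^2$, where $k=(st)^{n/4-1}$. Choose $K_0\le K$ of order $k$. Every class $x$ consists of $k$ right cosets $B_{x,1},\dots,B_{x,k}$ of $K_0$. Partition $x$ also into $k$ transversals $A_{x,1},\dots,A_{x,k}$ of these cosets. Right multiplication permutes the right cosets of $K_0$. So in the situation of (S1), each set $A_{x,i}c$ meets each set $B_{y,j}$.

Let $\sigma=(\sigma_1,\sigma_2)$, where $\sigma_i$ permutes $Q_i$ in a single cycle. For $x\in Q$ and $i\in[k]$, the \emph{part} $(x,i)$ consists of the stars $L_w$ with $w\in A_{x,i}$ and the stars $R_w$ with $w\in B_{\sigma(x),i}$. There are $stk=(st)^{n/4}$ parts. Two parts $(x,i)$ and $(x',i')$ are adjacent if $x$ and $\sigma(x')$ differ in both coordinates, or if $x'$ and $\sigma(x)$ do. As $\sigma_1$ and $\sigma_2$ have no cycle of length at most $2$, both conditions fail only if
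\begin{equation}\label{eq:missing}
x'=(\sigma_1^{-1}(x_1),\sigma_2(x_2))\quad\text{or}\quad x'=(\sigma_1(x_1),\sigma_2^{-1}(x_2)).
\end{equation}

\noindent\emph{(Reserve)}
Select each $x\in Q$ independently with probability $\delta$. For selected $x$, declare the parts $(x,i)$, their stars and their leaves to be \emph{spare}. There are only $q^{O(1)}$ leaves. By (S2) and Chernoff's bound, we can therefore fix a selection in which at most a $2\delta$-fraction of the parts is spare and every leaf $v$ has at least $\frac\delta2\deg(v)$ spare leaves as neighbors.

We define \emph{demands}, which are pairs of non-spare stars. First, order the $2k$ stars of each non-spare part and take all consecutive pairs. Second, number the left stars of each part from $1$ to $k$. For any two non-spare parts $(x,i)$ and $(x',i')$ satisfying~\eqref{eq:missing}, pair the $i'$-th left star of $(x,i)$ with the $i$-th left star of $(x',i')$. Every star lies in at most four demands.

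\begin{claim}
There are pairwise disjoint connected sets of spare leaves, one for each demand, such that each set is adjacent to both stars of its demand.
\end{claim}

\begin{claimproof}
We apply Theorem~\ref{thm:haxell} with $\ell=2n$. Let $I$ be a non-empty set of demands and let $Z$ be a set of at most $4n|I|$ vertices.

For every star consider a random non-backtracking walk in $X_T$. It moves from the center to a uniformly chosen leaf $v_0$ and then takes $n$ further uniform steps $v_1,\dots,v_n$. For a given arc, the probability of being $(v_0,v_1)$, summed over all stars, is at most $2/(st)$. The non-backtracking walk is doubly stochastic on arcs, so the same bound holds for each $(v_{j-1},v_j)$. Thus, for every vertex $z$ and $j\in[n]$, the probability of $v_j=z$, summed over all stars, is at most $2(t+1)/(st)\le4/q$. By averaging, there is a demand in $I$ such that for each of its two stars the set $\{v_1,\dots,v_n\}$ meets $Z$ with probability at most $64n^2/q$.

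Call a walk \emph{good} if $v_1,\dots,v_n$ are spare leaves outside $Z$. From any leaf, the next step goes to a spare leaf with probability at least $\delta/3$. So for both stars the walk is good with probability at least $\gamma\coloneqq(\delta/3)^n/2$. Since the girth is $2n$, the last edge $v_{n-1}v_n$ is, given $v_0$, uniformly distributed on $(st)^{n/2}$ distinct edges. Hence, for each of the two stars, at least a $\gamma/2$-fraction of all edges are last edges of good walks. Their ends cover at least a $\gamma/2$-fraction of each side of $X_T$. By (P3), there are good walks from the two stars that are joined by an edge between such ends. Their vertices $v_1,\dots,v_n$ together form a connected set of at most $2n$ spare leaves that avoids $Z$ and is adjacent to both stars.
\end{claimproof}

Add each of these sets to the part of one of its two stars. The non-spare parts become connected and pairwise adjacent. So $\Had(X_T)\ge(1-2\delta)(st)^{n/4}$.
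\end{proof}

\begin{cor}\label{cor:F}
We have $(2^{-5/6}-o(1))\,h^{5/3}\le F(h)\le(1+o(1))\,h^{5/3}$.
\end{cor}

\begin{proof}
Both bounds follow from Theorem~\ref{thm:polygon}. For the lower bound take $T=G_2(q)$ with $q$ prime, and recall that the ratio of consecutive primes tends to $1$.
\end{proof}

We next show that the complete minors of $X_T$ lift to graphs that are only slightly larger.

\begin{lem}\label{lem:lift}
Let $T\in\CP$ with $q$ large, and let a Frattini cover $\Delta$ of $T$ act edge-transitively on a connected graph $X$. Suppose there is a $\Delta$-equivariant graph homomorphism $\phi\colon X\to X_T$ and that $r\coloneqq|E(X)|/|E(X_T)|<\sqrt q$. Then $\Had(X)\ge\Had(X_T)$.
\end{lem}

\begin{proof}
Let $ab\in E(X)$, and put $x=\phi(a)$ and $y=\phi(b)$. Let $A=\Delta_a$, $B=\Delta_b$ and $P=\Delta_x\cap\Delta_y$. Then $\pi(P)=UH$ and $|P:A\cap B|=r$. Since $X$ is connected, $\Delta=\langle A,B\rangle$. Our aim is to show that $\Lambda\coloneqq\langle A\cap P,B\cap P\rangle$ equals $P$.

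\begin{claim}
The group $J=\pi(A\cap B)$ contains $U$.
\end{claim}

\begin{claimproof}
The group $J$ has index at most $r$ in $UH$. By Hall's theorem on solvable groups, after conjugating $H$ we have $J=(J\cap U)H_0$ with $H_0\le H$. Let $V$ be a factor of the series in (P4), and let $V_0\le V$ be the corresponding factor of $J\cap U$. The group $H_0$ leaves $V_0$ invariant and induces on $V^*$ a semi-regular group of some order $e\ge(q-1)/r\ge r$. Hence $|V|\equiv|V_0|\equiv1\pmod e$, and so $|V:V_0|\equiv1\pmod e$. As $|V:V_0|\le r\le e$, we obtain $V_0=V$.
\end{claimproof}

The group $A$ does not fix $y$, since otherwise $\Delta=\langle A,B\rangle$ would fix $y$. By the claim and (P5), it is therefore 2-transitive on $N(x)$. This gives $\Delta_x=AP$ and $U^{(x)}\le\pi(A)$. In the same way, $\Delta_y=BP$ and $U^{(y)}\le\pi(B)$. Now (P5) shows that $\pi(\Lambda)=UH$.

\begin{claim}
The group $\Lambda$ contains $\Phi$.
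\end{claim}

\begin{claimproof}
Let $M=\Lambda\cap\Phi$. Since $\Phi\le P$, the group $M$ contains $A\cap\Phi$, which has index at most $r$ in $\Phi$. Let $A_0$ be the kernel of the conjugation action of $A$ on the cosets of $A\cap\Phi$ in $\Phi$. As $M$ is a union of such cosets, $A_0$ normalizes $M$.

We have $A/A_0\le S_r$, whereas the group induced by $A$ on $N(x)$ contains $\PSL_2(q)$ or $\Sz(q)$, which is not a section of $S_r$. So $A_0$ acts non-trivially on $N(x)$. Being normal in a 2-transitive group, it acts transitively. Thus $A=A_0(A\cap P)$. Since $A\cap P\le\Lambda$ also normalizes $M$, so does $A$. The same holds for $B$, and hence $M\trianglelefteq\Delta$.

As $|\Phi/M|\le r<\mu(T)$, Lemma~\ref{lem:frattini} shows that $\Delta$ centralizes $\Phi/M$. So $\Delta/M$ is a perfect central extension of $T$, and (P2) gives $M=\Phi$.
\end{claimproof}

We conclude that $\Lambda=P$. The edges of $X$ above $xy$ form the $P$-orbit of $ab$. They form a connected graph because $P=\langle A\cap P,B\cap P\rangle$. They cover all vertices above $x$ and $y$ because $\Delta_x=AP$ and $\Delta_y=BP$. Consequently, every connected set of at least two vertices of $X_T$ has a connected preimage in $X$.

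By Theorem~\ref{thm:polygon}, the number $\Had(X_T)-1$ exceeds the maximum degree of $X_T$. So every branch set of a largest complete minor has at least two vertices. The preimages of these branch sets form a complete minor of $X$.
\end{proof}

\section{Edge-transitive graphs}\label{sec:edge}

We say that $\Delta$ acts \emph{flag-transitively} on $X$ if $X$ is connected and $\Delta$ has one edge orbit and two vertex orbits $V_1,V_2$ with $2\le|V_1|\le|V_2|$. Then $X$ is bipartite with sides $V_1$ and $V_2$. We write $n_i=|V_i|$ and let $d_i$ be the degree of the vertices in $V_i$. Note that $d_1\ge d_2\ge2$. The goal of this section is the following theorem.

\begin{theo}\label{thm:flag}
Let $T$ be a sufficiently large simple group, and let a Frattini cover of $T$ act flag-transitively on $X$. Then $\Had(X)\ge\mu(T)^{0.604}$, or $T\in\CP$ and $\Had(X)\ge\Had(X_T)$.
\end{theo}

\subsection{The skeleton}

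The number of edges of $X$ is a poor measure, since $V_2$ can be huge while the Hadwiger number stays small. We therefore introduce an auxiliary graph. Let $\Delta$ be any group acting flag-transitively on $X$. For distinct $a,b\in V_1$ let $\lambda(a,b)=|N(a)\cap N(b)|$. Call the pair \emph{heavy} if $\lambda(a,b)\ge d_2$, and \emph{light} otherwise.

If the heavy pairs form a connected graph on $V_1$, this graph is the \emph{skeleton} $Y$. Otherwise we put $Y=X$. Let $d$ be the maximum degree of $Y$, and let $m=n_1d$. In both cases $Y$ is connected and contains $V_1$, and $\Delta$ acts on $Y$ without a fixed vertex. Every orbit on the vertices or on the arcs of $Y$ has size at most $m$.

Let every $w\in V_2$ choose an \emph{owner} in $N(w)$ uniformly and independently, and contract $w$ into its owner. This yields a random minor $Z$ of $X$ with vertex set $V_1$. Put $Z'=Z$ if $Y=X$, and $Z'=Z\cap Y$ otherwise.

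\begin{lem}\label{lem:skeleton}
The expected average degree of $Z'$ is at least $d/4$. In particular, $d\le4\alpha_h$ if $\Had(X)\le h$.
\end{lem}

\begin{proof}
A pair $ab$ is an edge of $Z$ with probability at least
\[
1-(1-1/d_2)^{\lambda(a,b)}\ge\tfrac12\min\{1,\lambda(a,b)/d_2\}.
\]
This settles the case $Y\ne X$. Suppose $Y=X$. As $X$ is connected, the heavy pairs form a disconnected graph on $N(w)$ for some, and hence every, $w\in V_2$. The group $\Delta_w$ is transitive on $N(w)$, so every component of this graph has at most $d_2/2$ vertices. Thus for each $a\in V_1$ the sum of $\lambda(a,b)$ over the light pairs $ab$ is at least $d_1d_2/2$. The expected degree of $a$ is therefore at least $d_1/4=d/4$. The last assertion follows from Theorem~\ref{thm:KT}.
\end{proof}

\subsection{Dense minors}

We first turn short, evenly spread paths into a dense minor.

\begin{lem}\label{lem:dense}
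Let $Z$ be a graph on $n$ vertices, and let $Z'$ be a spanning subgraph with average degree $\bar d>0$ and maximum degree $\hat d$. Suppose that for all vertices $u,v$ we are given a random path in $Z$ from $u$ to $v$ with at most $\ell$ vertices. Suppose also that, for independent uniform $u$ and $v$, each vertex lies on this path with probability at most $\ell/n$. Then $Z$ has a minor of average degree at least
\[
\frac{\bar d}{32\hat d}\left(\frac{(n\hat d)^{1/2}}{12\ell^2}-2\right).
\]
\end{lem}

\begin{proof}
Put $s=\max\{1,\lfloor\frac12(n/\hat d)^{1/2}\rfloor\}$ and $k=\lfloor n/(12s\ell^2)\rfloor$. Then
\[
\tfrac14(n/\hat d)^{1/2}\le s\le(n/\hat d)^{1/2},\qquad(s^2-1)\hat d/n\le\tfrac14,\qquad k\ge\frac{(n\hat d)^{1/2}}{12\ell^2}-1.
\]
We may assume $k\ge2$. For $i\in[k]$ and $x\in[s]$ choose vertices $r_i$ and $a_{ix}$ uniformly and independently. Then choose the random paths $P_{ix}$ from $r_i$ to $a_{ix}$ independently. We call $i$ the \emph{index} of $P_{ix}$. Let $B_i$ be the union, over $x\in[s]$, of the longest initial segment of $P_{ix}$ that avoids all paths of smaller index. The sets $B_i$ are disjoint, and each is connected or empty.

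Fix $i<j$. Let $E_{xy}$ be the event that $a_{ix}a_{jy}\in E(Z')$; it has probability $\bar d/n$. Conditioned on $E_{xy}$, we consider four bad events:
\begin{enumerate}
\item $P_{ix}$ meets a path of index less than $i$;
\item $P_{jy}$ meets a path of index less than $j$ other than $P_{ix}$;
\item $r_j$ lies on $P_{ix}$;
\item $E_{x'y'}$ holds for some $(x',y')\ne(x,y)$.
\end{enumerate}
In each of the first two events, every competing path is jointly independent of $E_{xy}$ and the path under consideration. So each of them has probability at most $ks\ell^2/n\le1/12$. The third has probability at most $\ell/n\le1/12$. In the fourth, each pair involves a new uniform vertex, so the probability is at most $(s^2-1)\hat d/n\le1/4$. Thus with conditional probability at least $1/2$ no bad event occurs.

In that case $P_{ix}\subseteq B_i$ and $r_j\in B_j$. The path $P_{jy}$ stays in $B_j$ until it enters $P_{ix}$ or ends in $a_{jy}$. Either way, $B_i$ and $B_j$ are adjacent. These outcomes are disjoint for different pairs $(x,y)$. Hence $B_i$ and $B_j$ are adjacent with probability at least $s^2\bar d/(2n)\ge\bar d/(32\hat d)$. For some choice, the non-empty sets $B_i$ therefore form a minor of average degree at least $(k-1)\bar d/(32\hat d)$.
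\end{proof}

The short paths are provided by the following theorem.

\begin{theo}[{Breuillard and Tointon~\cite[Theorem~1.3]{BT}}]\label{thm:BT}
For every $\epsilon>0$ there is a constant $C$ with the following property. Let $\Sigma$ be a symmetric generating set of a finite group $\Delta$ with $1\in\Sigma$, and let $\gamma$ be least with $\Sigma^\gamma=\Delta$. If $\gamma\ge(|\Delta|/|\Sigma|)^\epsilon$, then there is a normal subgroup $\Psi\subseteq\Sigma^{\lceil C\gamma^{3/4}\rceil}$ such that $\Delta/\Psi$ has an abelian subgroup of index at most $C$.
\end{theo}

\begin{lem}\label{lem:sqrt}
If a Frattini cover $\Delta$ of $T$ acts flag-transitively on $X$, then $\Had(X)\ge m^{1/2-o(1)}$, where $o(1)$ tends to $0$ uniformly as $|T|\to\infty$.
\end{lem}

\begin{proof}
Note that $m\ge n_1\ge\mu(T)\to\infty$. Let $D$ be the diameter of $X$.

\begin{claim}
We have $D\le n_1^{o(1)}$.
\end{claim}

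\begin{claimproof}
Fix $a\in V_1$ and let $\Sigma=\{g\in\Delta\mid\dist(a,a^g)\le2\}$. Then $\Sigma^k$ consists of the elements moving $a$ by at most $2k$. So $\Sigma$ generates $\Delta$ and $D\le2\gamma+2$. Moreover, $|\Delta|/|\Sigma|\le n_1$. Suppose $\gamma\ge n_1^\epsilon$ for a fixed $\epsilon>0$, and apply Theorem~\ref{thm:BT}. Once $\mu(T)>C$, the perfect group $\Delta$ has no proper subgroup of index at most $C$, which forces $\Psi=\Delta$. Then $\gamma\le\lceil C\gamma^{3/4}\rceil$, so $\gamma$ is bounded. For large $T$ this contradicts $\gamma\ge\mu(T)^\epsilon$.
\end{claimproof}

Let $L=6\log n_1$. The number of vertices owned by a given $a\in V_1$ is binomial with mean $n_2/n_1=d_1/d_2\ge1$. By Chernoff's bound it exceeds $Ln_2/n_1$ with probability at most $2^{-L}=n_1^{-6}$. The outcomes in which this happens for some $a$ contribute at most $n_1^{-4}$ to the expected average degree of $Z'$. By Lemma~\ref{lem:skeleton}, we can thus fix the owners so that nobody owns more than $Ln_2/n_1$ vertices and $Z'$ has average degree $\bar d\ge d/8$. The maximum degree $\hat d$ of $Z'$ is at most $d$ if $Y\ne X$, and at most $d_1+L(d_1/d_2)d_2$ if $Y=X$. So $\hat d\le2Ld$.

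For $u,v\in V_1$ choose a shortest path in $X$ uniformly at random, and take a path from $u$ to $v$ within its image in $Z$. If $u$ and $v$ are uniform, then by symmetry a given vertex of $V_i$ lies on the path in $X$ with probability at most $(D+1)/n_i$. So a given vertex of $Z$ is used with probability at most $(1+L)(D+1)/n_1$. We may therefore apply Lemma~\ref{lem:dense} with $\ell=2L(D+1)\le m^{o(1)}$. It gives a minor of average degree at least
\[
\frac1{512L}\left(\frac{\sqrt{m/8}}{12\ell^2}-2\right)\ge m^{1/2-o(1)}.
\]
Theorem~\ref{thm:KT} completes the proof.
\end{proof}

\subsection{Small skeletons}

If $m$ is small, then the vertex stabilizers are large, but they cannot have large simple sections.

\begin{lem}\label{lem:sections}
Let a Frattini cover $\Delta$ of $T$ act flag-transitively on $X$. Let $v\in V(Y)$, and let $\Delta_v\le M<\Delta$. Then every simple section $S$ of $\pi(M)$ satisfies
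\[
\mu(S)\le\max\{d,|M:\Delta_v|\}\le m/\mu(T).
\]
\end{lem}

\begin{proof}
Choose a Frattini cover $\Lambda\le M$ of $S$ with $\pi(\Lambda)\ne1$. If the first inequality fails, then by Lemma~\ref{lem:frattini} the group $\Lambda$ fixes $v$ and hence acts trivially on $Y$. But the kernel of the action of $\Delta$ on $Y$ is a proper normal subgroup and so lies in $\Phi$, a contradiction. The second inequality holds because $n_1\ge\mu(T)$, $|\Delta:M|\ge\mu(T)$ and $|\Delta:\Delta_v|\le m$.
\end{proof}

We combine this with the known description of maximal subgroups of small index.

\begin{fact}\label{fact:maximal}
Let $T$ be a sufficiently large simple group and $M$ a maximal subgroup of $T$.
\begin{enumerate}
\item\label{max:general} If $|T:M|\le\mu(T)^{1.21}$, then either $M$ has a non-abelian composition factor $S$ with $\mu(S)\ge\mu(T)^{1/4}$, or $M$ is parabolic and $T$ has twisted Lie rank one or lies in $\CP$.
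\item\label{max:rank} Let $\epsilon>0$, and let $T$ be classical of sufficiently large dimension in terms of $\epsilon$. If $|T:M|\le\mu(T)^{2-\epsilon}$, then $M$ has a non-abelian composition factor $S$ with $\mu(S)\ge\mu(T)^{1-\epsilon}$.
\end{enumerate}
\end{fact}

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
$T$ & $e(T)$ & $M$ & $S$ & $e(S)$\\
\midrule
$\PSL_n(q)$, $n\ge3$ & $n-1$ & $P_1$ & $\PSL_{n-1}(q)$ & $n-2$\\
$\PSU_4(q)$ & $4$ & $P_2$ & $\PSL_2(q^2)$ & $2$\\
$\PSU_5(q)$ & $7$ & $P_2$ & $\PSL_2(q^2)$ & $2$\\
$\PSU_6(q)$ & $9$ & $P_3$ & $\PSL_3(q^2)$ & $4$\\
$\PSU_n(q)$, $n\ge5$ & $2n-3$ & $P_1$, $N_1$ & $\PSU_{n-2}(q)$, $\PSU_{n-1}(q)$ & $\ge n-2$\\
$\PSp_4(q)$ & $3$ & $P_2$ & $\PSL_2(q)$ & $1$\\
$\PSp_6(q)$, $\Omega_7(q)$ & $5$ & $P_3$ & $\PSL_3(q)$ & $2$\\
$\PSp_n(q)$, $n\ge4$ & $n-1$ & $P_1$ & $\PSp_{n-2}(q)$ & $n-3$\\
$\PSp_n(q)$, $n\ge6$, $q$ even & $n-1$ & $\mathrm O^\pm_n(q)$ & $\POm^\pm_n(q)$ & $\ge n-3$\\
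$\POm_n(q)$, $n\ge7$, any type & $n-2$ & $P_1$, $N_1$ & $\POm_{n-2}(q)$, $\POm_{n-1}(q)$ & $\ge n-5$\\
$G_2(q)$ & $5$ & $\mathrm{SL}_3(q).2$, $\mathrm{SU}_3(q).2$ & $\PSL_3(q)$, $\PSU_3(q)$ & $\ge2$\\
${}^3D_4(q)$ & $9$ & parabolic & $\PSL_2(q^3)$ & $3$\\
$F_4(q)$ & $15$ & parabolic, $B_4(q)$ & $\PSp_6(q)$, $\Omega_7(q)$, $\Omega_9(q)$ & $\ge5$\\
$E_6(q)$ & $16$ & parabolic & $\POm^+_{10}(q)$ & $8$\\
${}^2E_6(q)$ & $21$ & parabolic & $\PSU_6(q)$, $\POm^-_8(q)$ & $\ge6$\\
$E_7(q)$ & $27$ & parabolic & $E_6(q)$ & $16$\\
$E_8(q)$ & $57$ & parabolic & $E_7(q)$ & $27$\\
\bottomrule
\end{tabular}
\caption{Maximal subgroups of index at most $\mu(T)^{1.21}$ in large groups of Lie type, up to automorphisms, omitting parabolic subgroups in rank one and in $\CP$. The exponent $e$ is defined by $\mu=\Theta(q^e)$.}\label{tab:max}
\end{table}

We explain how Fact~\ref{fact:maximal} is read off from the literature. For $T=A_n$, the only subgroup in question is $A_{n-1}$~\cite[Theorem~5.2A]{DM}. For groups of Lie type, the subgroups in Part~\ref{max:general} are listed in Table~\ref{tab:max}, and every row satisfies $e(S)\ge\frac27e(T)$. The values of $\mu$ are taken from~\cite[Table~4]{GMPS}. The rows for exceptional groups come from the list of large maximal subgroups of Liebeck and Saxl~\cite{LS}.

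For classical groups of dimension $n$ we use Aschbacher's classes as described in~\cite{KL}, Liebeck's bound on the remaining subgroups~\cite{Liebeck}, and the tables of~\cite{BHR} for $n\le12$. The stabilizer $P_k$ of a totally singular $k$-space has index $\Theta(q^e)$, where $e$ equals
\[
k(n-k),\qquad k(2n-3k),\qquad k(n-k)-\tbinom k2,\qquad k(n-k)-\tbinom{k+1}2
\]
in the linear, unitary, symplectic and orthogonal case. For the stabilizer $N_k$ of a non-singular $k$-space, $e$ equals $k(n-k)$, or twice this in the unitary case. Up to automorphisms, the only irreducible subgroups within the bound are the groups $\mathrm O_n^\pm(q)$ in $\PSp_n(q)$.

For large $n$, the other irreducible maximal subgroups have index $q^{\Omega(n^2)}$, and stabilizers of $k$-spaces with $2\le k\le n-2$ have index at least $\mu(T)^{2-O(1/n)}$. So in Part~\ref{max:rank} only $P_1$, $N_1$ and $\mathrm O_n^\pm(q)$ occur. For these, $\mu(S)\ge\mu(T)^{1-O(1/n)}$.

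\subsection{Combining the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Let $\Delta$ be the cover and write $\mu=\mu(T)$.

\icase{1. $m>\mu^{1.21}$}
Lemma~\ref{lem:sqrt} gives $\Had(X)\ge\mu^{0.605-o(1)}\ge\mu^{0.604}$.

\icase{2. $m\le\mu^{1.21}$}
Let $v\in V(Y)$, and let $M$ be a maximal subgroup of $\Delta$ containing $\Delta_v$. Then $\pi(M)$ is maximal in $T$ and has index at most $m$. By Lemma~\ref{lem:sections}, its simple sections $S$ satisfy $\mu(S)\le\mu^{0.21}$. By Fact~\ref{fact:maximal}, the group $\pi(M)$ is parabolic, and $T$ has rank one or lies in $\CP$.

Choosing $M$ for one vertex in each orbit, we obtain an equivariant map $\phi$ from $V(Y)$ to the maximal parabolic subgroups of $T$. This map is not constant. As $Y$ is connected, there is an edge $uv$ of $Y$ with $\phi(u)\ne\phi(v)$. The $T$-orbit of the pair $(\phi(u),\phi(v))$ has size at most $m\le\mu^{1.21}$.

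A group of rank one is 2-transitive on its maximal parabolic subgroups. The orbit would then have size at least $\mu(\mu-1)$, which is too large. So $T\in\CP$. By (P1) and (P2), an orbit of pairs at distance at least $2$ in $X_T$ has size at least $q|E(X_T)|\ge(1-o(1))\mu^{1.3}$, which is also too large. Thus $\phi(u)$ and $\phi(v)$ are adjacent in $X_T$.

In particular, $u$ and $v$ lie in different orbits, and so $Y=X$ and $m=|E(X)|$. By edge-transitivity, $\phi$ is a homomorphism from $X$ to $X_T$. Finally, $|E(X)|/|E(X_T)|\le(1+o(1))\mu^{0.01}<\sqrt q$, so Lemma~\ref{lem:lift} gives $\Had(X)\ge\Had(X_T)$.
\end{proof}

\section{Graphs with several edge orbits}\label{sec:multiple}

We now reduce arbitrary actions to flag-transitive ones. The first step is Babai's contraction argument.

\begin{lem}\label{lem:contract}
If a Frattini cover $\Delta$ of a simple group acts on a connected graph $G$ without a fixed vertex, then it acts flag-transitively on a graph $X$ with $\Had(X)\le\Had(G)$.
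\end{lem}

\begin{proof}
Among the connected minors of $G$ that admit an action of $\Delta$ without a fixed vertex, choose one with fewest vertices. Let $X$ be the subgraph formed by one of its edge orbits. Contracting the components of $X$ produces a fixed vertex by minimality, and this vertex must be one of the components. Since $\Delta$ permutes the components transitively, $X$ is connected.

If $X$ has two vertex orbits, we are done. Otherwise $X$ is regular with at least five vertices, so it has at least as many edges as vertices. Subdividing every edge once then makes the action flag-transitive and does not change the Hadwiger number.
\end{proof}

We say that a simple group $T$ \emph{occurs at $h$} if some group $\Psi$ acts on a connected graph $G$ with $\Had(G)\le h$ so that $T$ is a section of $\Psi[O]$ for a vertex orbit $O$ of minimum size. The first half of the next proof follows~\cite[Section~5]{GSW}.

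\begin{lem}\label{lem:reduction}
If $T$ occurs at $h$, then $\mu(T)\le4\alpha_h$, or some Frattini cover of $T$ acts flag-transitively on a graph of Hadwiger number at most $h$.
\end{lem}

\begin{proof}
Choose $G$, $\Psi$ and $O$ as in the definition, with $G$ having as few vertices as possible. Note that $|O|\ge2$.

\begin{claim}
We may assume that $\Psi$ is edge-transitive on $G$.
\end{claim}

\begin{claimproof}
Take an edge orbit joining $O$ to a vertex orbit $O'$, possibly with $O'=O$. Let $Z_1,\dots,Z_k$ be the components of the subgraph formed by these edges. They are permuted transitively, and each of them meets $O$. After contracting them, they form an orbit $O^*$ of size $k\le|O|$. This orbit has minimum size, because the remaining orbits are unchanged. By minimality, $T$ is not a section of $\Psi[O^*]$.

So $T$ is a section of the kernel of $\Psi[O]\to\Psi[O^*]$. This kernel embeds into the direct product of the groups $\Psi_i[O\cap V(Z_i)]$, where $\Psi_i$ is the stabilizer of $Z_i$. Hence $T$ is a section of one of these groups. The group $\Psi_i$ is edge-transitive on $Z_i$, and its vertex orbits have sizes $|O|/k$ and $|O'|/k$. We replace $G$, $\Psi$ and $O$ by $Z_i$, $\Psi_i$ and $O\cap V(Z_i)$.
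\end{claimproof}

Suppose $\mu(T)>4\alpha_h$. Choose a Frattini cover $\Delta\le\Psi$ of $T$ that acts non-trivially on $O$. By Lemma~\ref{lem:contract}, it suffices to show that $\Delta$ fixes no vertex. Assume that it does.

If $\Psi$ is vertex-transitive, then $G$ has maximum degree at most $\alpha_h$, and $\Delta$ acts trivially by Lemma~\ref{lem:frattini}. This is a contradiction. Otherwise $\Psi$ is flag-transitive with $V_1=O$. The minimum degree $d_2$ is at most $\alpha_h$, so a fixed vertex in $V_2$ has only fixed neighbors. Thus $\Delta$ fixes a vertex of $V_1$. The skeleton has maximum degree at most $4\alpha_h$ by Lemma~\ref{lem:skeleton}. So $\Delta$ acts trivially on the skeleton, and hence on $O$, which is again a contradiction.
\end{proof}

\begin{theo}\label{thm:orbit}
For all sufficiently large $h$, every simple group $T$ that occurs at $h$ satisfies $\mu(T)\le F(h)$.
\end{theo}

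\begin{proof}
By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:flag}, either $T\in\CP$ and $\Had(X_T)\le h$, or $\mu(T)$ is at most the maximum of $4\alpha_h$, $h^{1/0.604}$ and an absolute constant. In the first case $\mu(T)\le F(h)$ by definition. In the second case we use Corollary~\ref{cor:F} and $1/0.604<5/3$.
\end{proof}

The passage to the full automorphism group is the induction from~\cite[Section~5]{GSW}. We include it because we need the additional statement on composition factors.

\begin{lem}\label{lem:induction}
Let $\Had(G)\le h$. Every non-abelian composition factor of $\Aut(G)$ is alternating or occurs at $h$. If all simple groups $T$ occurring at $h$ satisfy $\mu(T)\le d$, then $\Aut(G)\in\Theta_d$.
\end{lem}

\begin{proof}
We prove both statements for vertex-colored graphs by induction on the number of vertices. If $G$ is disconnected, then $\Aut(G)$ is a direct product of groups $\Aut(Z)\wr S_t$ for components $Z$, and we apply induction to these components.

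If $G$ is connected, let $O$ be an orbit of minimum size. All simple sections of $\Aut(G)[O]$ occur at $h$. The kernel of the action on $O$ is isomorphic to the automorphism group of $G-O$, where each vertex $v$ receives $N(v)\cap O$ as an additional color. We apply induction to this colored graph.
\end{proof}

We can now prove Results~\ref{res:order} and~\ref{res:exact}.

\begin{theo}\label{thm:main}
For all sufficiently large $h$ we have $f(h)=f_e(h)=F(h)$. Consequently,
\[
(2^{-5/6}-o(1))\,h^{5/3}\le f(h)=f_e(h)\le(1+o(1))\,h^{5/3}.
\]
\end{theo}

\begin{proof}
Theorem~\ref{thm:orbit} and Lemma~\ref{lem:induction} give $f(h)\le F(h)$. Let $G$ be connected, edge-transitive and twin-free with $\Had(G)\le h$. Then $\Aut(G)$ acts faithfully on a smallest orbit $O$, since every vertex outside $O$ is determined by its neighbors in $O$. So Theorem~\ref{thm:orbit} also gives $f_e(h)\le F(h)$.

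Conversely, choose $T\in\CP$ with $\Had(X_T)\le h$ and $\mu(T)=F(h)$. The graph $X_T$ is connected, edge-transitive and twin-free. By (P2), the group $T$ is a composition factor of $\Aut(X_T)$, and it is not alternating. So $\Aut(X_T)$ lies in neither $\Gamma_d$ nor $\Theta_d$ for $d<F(h)$. The displayed bounds are those of Corollary~\ref{cor:F}.
\end{proof}

\section{Sharp forms of Babai's conjectures}\label{sec:babai}

We begin with the conjecture on composition factors.

\begin{theo}\label{thm:factors}
Let $g(h)$ be the largest order of a composition factor of $\Aut(G)$ that is neither cyclic nor alternating, taken over all graphs $G$ with $\Had(G)\le h$. Then $\log g(h)=(1+o(1))(\log h)^2$.
\end{theo}

\begin{proof}
For the lower bound let $n=\lfloor\log h\rfloor-1$. The incidence graph of the points and hyperplanes of $\mathbb F_2^n$ has fewer than $h$ vertices. Its automorphism group has the composition factor $\PSL_n(2)$, whose order is at least $2^{n^2-2}$.

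For the upper bound fix $\epsilon\in(0,1)$, let $h$ be large, and let $T$ be such a composition factor. It occurs at $h$ by Lemma~\ref{lem:induction}. If $T$ is sporadic or of bounded Lie rank, then $|T|\le\mu(T)^{O(1)}\le h^{O(1)}$ by Theorem~\ref{thm:orbit}. So we may assume that $T$ is classical over $\mathbb F_q$ and that its dimension $n$ is large in terms of $\epsilon$.

We claim that $\log\mu(T)\le(1+2\epsilon)\log h$. This is clear if $\mu(T)\le4\alpha_h$. Otherwise, Lemma~\ref{lem:reduction} provides a flag-transitive action of a Frattini cover $\Delta$. Suppose $m<\mu(T)^{2-\epsilon}$, and let $M$ be a maximal subgroup of $\Delta$ containing the stabilizer of a vertex in $V_1$. By Fact~\ref{fact:maximal}, the group $\pi(M)$ has a simple section $S$ with $\mu(S)\ge\mu(T)^{1-\epsilon}>m/\mu(T)$. This contradicts Lemma~\ref{lem:sections}. So $m\ge\mu(T)^{2-\epsilon}$, and the claim follows from Lemma~\ref{lem:sqrt}.

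Since $|T|\le q^{n^2}$ and $\mu(T)\ge q^{n-3}$, we obtain
\[
\log|T|\le\Big(\frac n{n-3}\Big)^2\frac{(\log\mu(T))^2}{\log q}\le(1+\epsilon)(1+2\epsilon)^2(\log h)^2.\qedhere
\]
\end{proof}

We turn to the subcontraction conjecture. A graph \emph{represents} a group if its automorphism group is isomorphic to that group.

\begin{theo}\label{thm:alternating}
Let $h$ be sufficiently large and $n\ge5$. A graph of Hadwiger number at most $h$ representing $A_n$ exists if and only if $n\le h$. Moreover, $A_h$ is the largest simple group represented by such a graph.
\end{theo}

\begin{proof}
The last assertion follows from the first and Theorem~\ref{thm:factors}, since $g(h)<h!/2$ for large $h$. The first is a consequence of the following two claims.

\begin{claim}
For every $n\ge5$, the group $A_n$ is represented by a graph of Hadwiger number at most $n$.
\end{claim}

\begin{claimproof}
Start with the vertex set $[n]$. For every $\sigma\in A_n$ add a new path $x_0\cdots x_{n-1}$, and join $x_j$ to $\sigma(j)$ for $j\in[n-1]$. The vertices in $[n]$ are those of degree greater than $3$, and the vertices $x_0$ are those of degree $1$. So the automorphisms correspond to the permutations $\tau$ of $[n]$ with $\tau A_n=A_n$, and they form the group $A_n$.

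There is a tree decomposition with the central bag $[n]$ and, for each $\sigma$, a path of bags attached to it. This path starts with $\{\sigma(1),\dots,\sigma(n-1),x_{n-1}\}$ and continues with $\{\sigma(1),\dots,\sigma(j),x_j,x_{j+1}\}$ for $j=n-2,\dots,0$. All bags have at most $n$ vertices, so there is no $K_{n+1}$-minor.
\end{claimproof}

\begin{claim}
If $n$ is large and $G$ represents $A_n$, then $\Had(G)\ge n$.
\end{claim}

\begin{claimproof}
Delete all vertices fixed by $\Aut(G)$. Suppose an automorphism maps a remaining component $Z$ to a different component $Z'$. Apply it on $Z$, its inverse on $Z'$, and the identity elsewhere. This automorphism induces a transposition on the components, which is impossible because $A_n$ is perfect. So $A_n$ acts on a component without a fixed vertex. By Lemma~\ref{lem:contract}, it acts flag-transitively on a graph $X$ with $\Had(X)\le\Had(G)$.

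By Lemma~\ref{lem:sqrt} we may assume $m\le n^{2.2}$. The stabilizer of a vertex in $V_1$ then has index less than $\binom n3$. By~\cite[Theorem~5.2A]{DM}, it lies between the pointwise and the setwise stabilizer of a set of at most two points. In particular it contains $A_{n-2}$, and Lemma~\ref{lem:sections} gives $d\ge n-2$. Hence $n_1=m/d<\binom n2$, and we may identify $V_1$ with $[n]$. Every $d_2$-element subset of $[n]$ is then the neighborhood of a vertex in $V_2$.

If $d_2\le n-2$, then Hall's theorem assigns to the pairs in $[n]$ distinct $d_2$-element sets containing them. So $X$ contains a subdivision of $K_n$. If $d_2\ge n-1$, then since $n_2\ge n$ there are distinct $w_1,\dots,w_n\in V_2$ such that $w_i$ is adjacent to all of $[n]$ except possibly $i+1$ (modulo $n$). Contracting the edges $iw_i$ gives $K_n$.
\end{claimproof}

This proves the theorem.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

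We showed that the optimal function in the structure theorem of~\cite{GSW} has order $h^{5/3}$, and that for large $h$ it is governed entirely by two families of generalized polygons.

The leading constant remains open. By Theorem~\ref{thm:main}, finding it is now a question about the Hadwiger numbers of the graphs $X_T$ alone, which Theorem~\ref{thm:polygon} determines up to a factor $\sqrt2+o(1)$. If $\Had(X_T)$ is asymptotic to $\sqrt{2|E(X_T)|}$, then $f(h)$ is asymptotic to $2^{-5/6}h^{5/3}$.

We also have no explicit value for the threshold on $h$. The only ineffective ingredient is Theorem~\ref{thm:BT}, so an effective diameter bound for Frattini covers of simple groups would provide one. Finally, we did not address the third conjecture of Babai settled in~\cite{GSW}, which concerns groups without small prime divisors. It would be interesting to know the optimal bound on the primes there.

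\end{document}
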